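\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{{p_s^\ast}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\W}{W^{s,p}_0}
\newcommand{\cone}{\mathcal C}
\DeclareMathOperator*{\essinf}{ess\,inf}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\title[Critical dimensions for the fractional $p$-Laplacian]{Critical dimensions in the Brezis--Nirenberg problem for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

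\begin{document}

\begin{abstract}
We show that the critical dimensions of the Brezis--Nirenberg problem for the fractional $p$-Laplacian are exactly $sp<N<sp^2$. For ground states we prove this for all $s$ and $p$. It follows from a sharp Sobolev inequality, valid on every open set, whose remainder is a universal multiple of $\lambda_1(\Omega)|u|_p^p$. We also obtain the optimal Brezis--Lieb remainder in all dimensions. For arbitrary positive solutions we prove it when $s>1/2-1/p$, in every bounded domain that is star-shaped with respect to a ball. In the same range we prove Pohozaev's nonexistence theorem in all bounded star-shaped domains. The remainder estimates use no information on Sobolev extremals, and the nonexistence proofs use no boundary regularity theory.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and main results}

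Let $1<p<\infty$, $0<s<1$ and $N>sp$. The fractional $p$-Laplacian of a smooth function $u$ is
\[
(-\Delta)_p^s\,u(x)=2\lim_{\eps\searrow0}\int_{|x-y|>\eps}\frac{|u(x)-u(y)|^{p-2}\,(u(x)-u(y))}{|x-y|^{N+sp}}\,dy.
\]
Given a bounded domain $\Omega\subset\R^N$ and $\lambda\in\R$, we study the Brezis--Nirenberg problem
\begin{equation}\label{P}
\begin{cases}
(-\Delta)_p^s\,u=\lambda\,|u|^{p-2}u+|u|^{\ps-2}u&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega,
\end{cases}
\qquad \ps=\frac{Np}{N-sp}.
\end{equation}
To give its weak form, write $Du(x,y)=u(x)-u(y)$ and $d\mu=|x-y|^{-N-sp}\,dx\,dy$, and set
\[
\norm u^p=\int_{\R^{2N}}|Du|^p\,d\mu,\qquad
\dual{Au}{\varphi}=\int_{\R^{2N}}|Du|^{p-2}Du\,D\varphi\,d\mu
\]
for $u,\varphi\in W^{s,p}(\R^N)$. For any open set $G$, let $\W(G)$ consist of the functions in $W^{s,p}(\R^N)$ that vanish a.e.\ outside $G$. We say that $Au=f$ in $G$ if $\dual{Au}\varphi=\int f\varphi\,dx$ for all $\varphi\in\W(G)$. Inequalities are tested against nonnegative $\varphi$. A solution of \eqref{P} is a function in $\W(\Omega)$ that satisfies the equation in this sense. We call it \emph{positive} if it is nonnegative and nontrivial. With $|\cdot|_r$ the norm of $L^r(\R^N)$, let $S$ be the best constant in the Sobolev inequality $\norm u^p\ge S|u|_\ps^p$, and let
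\[
\lambda_1(\Omega)=\inf_{u\in\W(\Omega)\setminus\{0\}}\frac{\norm u^p}{|u|_p^p},\qquad
\lambda_\ast(\Omega)=\inf_{u\in\W(\Omega)\setminus\{0\}}\frac{\norm u^p-S|u|_\ps^p}{|u|_p^p}.
\]

For the Laplacian in a smooth strictly star-shaped domain, Brezis and Nirenberg \cite{BN} found that solvability depends on the dimension:
\begin{enumerate}
\item if $N\ge4$, a positive solution exists precisely when $0<\lambda<\lambda_1$;
\item if $N=3$, there is one for $\lambda$ slightly below $\lambda_1$, but none for small $\lambda>0$.
\end{enumerate}
Following Pucci and Serrin \cite{PS}, dimensions of the second kind are called \emph{critical}. For the $p$-Laplacian the dividing dimension is $p^2$ (see Egnell \cite{E} and Guedda and V\'eron \cite{GV}). Jannelli \cite{J} related critical dimensions to the integrability of the fundamental solution, and Gazzola and Grunau \cite{GG} related them to remainder terms in Sobolev inequalities.

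The existence theory for \eqref{P} is due to Servadei and Valdinoci \cite{SV1,SV2} when $p=2$. For general $p$, Mosconi, Perera, Squassina and Yang \cite{MPSY} proved, among other things, that \eqref{P} has a nontrivial solution for all $\lambda\in(0,\lambda_1)$ if $N\ge sp^2$. In every dimension there are solutions for $\lambda$ slightly below a variational eigenvalue (Perera et al.\ \cite{PSY}). The number $sp^2$ enters \cite{MPSY} through estimates for one family of test functions. To our knowledge it has remained open for $p\ne2$ whether it is a true threshold, even for ground states. We show that it is.

We say that $\Omega$ is \emph{star-shaped with respect to a ball} if it is star-shaped with respect to each point of that ball. Bounded convex domains and strictly star-shaped $C^1$ domains have this property. Our results on arbitrary solutions require
\begin{equation}\label{R}
s>\frac12-\frac1p.
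\end{equation}

\begin{theorem}[Critical dimensions]\label{T1}
Assume \eqref{R}, and let $\Omega\subset B_R(0)$ be star-shaped with respect to $B_\rho(0)$. Let $\Lambda$ be the set of $\lambda\in\R$ for which \eqref{P} has a positive solution.
\begin{enumerate}
\item If $N\ge sp^2$, then $\Lambda=(0,\lambda_1)$.
\item If $sp<N<sp^2$, then $0<\lambda_\ast<\lambda_1$, and there is $c=c(N,p,s,R/\rho)>0$ such that
\[
(\lambda_\ast,\lambda_1)\subset\Lambda\subset[c\,\lambda_1,\lambda_1).
\]
\end{enumerate}
\end{theorem}

For $\lambda\le0$ plain star-shapedness is enough, however irregular the boundary is.

\begin{theorem}\label{T2}
Assume \eqref{R}, and let $\Omega$ be a bounded open set that is star-shaped with respect to one of its points. Then \eqref{P} has no nontrivial solution if $\lambda<0$, and no positive solution if $\lambda=0$.
\end{theorem}

For ground states we need neither \eqref{R} nor any geometric assumption. Let
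\[
q=\frac{N(p-1)}{N-sp},\qquad |u|_{q,\infty}=\sup_{k>0}\,k\,|\{|u|>k\}|^{1/q},
\]
and note that
\[
q>p\iff N<sp^2.
\]

\begin{theorem}[Sharp Sobolev inequalities with remainder]\label{T3}
Let $1<p<\infty$, $0<s<1$ and $N>sp$. There is $c=c(N,p,s)>0$ such that the following hold for every nonempty open set $\Omega\subset\R^N$.
\begin{enumerate}
\item If $N<sp^2$, then
\[
\norm u^p\ge S\,|u|_\ps^p+c\,\lambda_1(\Omega)\,|u|_p^p\qquad\forall u\in\W(\Omega).
\]
\item If $|\Omega|<\infty$, then
\[
\norm u^p\ge S\,|u|_\ps^p+c\,|\Omega|^{-1/q}\,|u|_{q,\infty}^p\qquad\forall u\in\W(\Omega).
\]
\item If $r\ge q$, there is no $\gamma>0$ such that $\norm u^p\ge S|u|_\ps^p+\gamma|u|_r^p$ on $\W(\Omega)$.
\end{enumerate}
In particular, $\lambda_\ast(\Omega)\ge c\,\lambda_1(\Omega)$ if $N<sp^2$, and $\lambda_\ast(\Omega)=0$ if $N\ge sp^2$.
\end{theorem}

The solutions in \cite{MPSY} are critical points of
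\[
I_\lambda(u)=\frac1p\norm u^p-\frac\lambda p|u|_p^p-\frac1\ps|u|_\ps^\ps
\]
below the compactness level $\frac sN S^{N/sp}$. For such solutions the restriction $N\ge sp^2$ is therefore optimal in every domain and for all $s$ and $p$.

\begin{corollary}\label{C}
Let $\Omega$ be a bounded domain and $\lambda<\lambda_1$. Problem \eqref{P} has a nontrivial solution with $I_\lambda(u)<\frac sN S^{N/sp}$ if and only if $\lambda>\lambda_\ast$. This is the case for all $\lambda\in(0,\lambda_1)$ if and only if $N\ge sp^2$.
\end{corollary}

Two difficulties have to be overcome. The first concerns Theorem \ref{T3}. For the Laplacian, part (ii) is the inequality of Brezis and Lieb \cite{BL2}. See Egnell et al.\ \cite{EPT} for remainder terms in $W^{1,p}_0$, and Wang and Willem \cite{WW} for first order inequalities in some unbounded domains. For $p=2$, part (ii) is due to Chen, Frank and Weth \cite{CFW}, who deduce it from the stability of the explicitly known extremals. No such description is available for $p\neq2$. We keep the idea, found in \cite{BL2}, of adding to $u$ a function that is constant where $u$ is concentrated. In the nonlocal setting this creates cross terms that may be as large as the gain. We control them by cutting $u$ at a level determined by its own deficit.

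The second difficulty concerns Theorems \ref{T1} and \ref{T2}. The argument in \cite{BN} bounds the boundary term of Pohozaev's identity from below by the divergence theorem. For $p=2$ the fractional identity is due to Ros-Oton and Serra \cite{RS1}, and nonexistence of positive solutions for $\lambda\le0$ to Fall and Weth \cite{FW}. For $p\ne2$, an inequality without boundary term was proved in \cite{RS2} under a regularity assumption on the solution. Ortega \cite{O} recently proved the full identity under \eqref{R}, for $C^2$ domains, $N\ge2$ and locally Lipschitz nonlinearities. Together with Hopf's lemma, it yields Theorem \ref{T2} in that setting. Its boundary term involves the trace of $u/\operatorname{dist}(\cdot,\partial\Omega)^s$. This trace is not at our disposal in rough domains, and for $\lambda>0$ it has to be compared with $|u|_p$ uniformly over all solutions, including those that concentrate near the boundary.

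We replace the boundary term by the value at $u$ of a positive linear functional $\nu_h$, which measures the failure of a dilate of $u$ to solve its equation outside its support. We prove that
\[
\limsup_{h\searrow0}\frac{\nu_h(u)}h\le C\lambda\,|u|_p^p,
\qquad\text{and}\qquad
\liminf_{h\searrow0}\frac{\nu_h(u)}h\ge c\,|u|_p^p\quad\text{if }N<sp^2.
\]
The upper bound starts, as in \cite{RS1,RS2,O}, from testing the equation with a dilate of $u$. Our identity \eqref{id} is also the starting point of \cite{O}. We estimate its remainder by a difference quotient argument in the spirit of Savar\'e \cite{Sa} and Borthagaray et al.\ \cite{BLN}. The lower bound is the main new step. A Kato-type inequality allows us to compare $\nu_h$ with the corresponding functional for torsion functions of small cones, where the estimate follows from scaling.

Condition \eqref{R} is automatic if $p\le2$ or $s\ge1/2$, and in critical dimensions also if $p(p-2)\le2N$. We have not been able to remove it in general. It is not needed for solutions of bounded variation (Remark \ref{BV}).

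\begin{notations}
For $a\in\R$ and $r>1$, $a^{r-1}$ stands for $|a|^{r-2}a$. We write $T_ku=\min\{u,k\}$, $B_r=B_r(0)$ and $d(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$. Integrals with no domain indicated are over the whole space.
\end{notations}

\section{Preliminaries}

\subsection{Comparison and regularity estimates}

\begin{lemma}\label{L1}
Let $a,b\in W^{s,p}(\R^N)$.
\begin{enumerate}
\item If $Aa\le Ab$ in an open set $G$ and $a\le b$ outside $G$, then $a\le b$.
\item Let $a\ge b$, $0\le\varphi\in W^{s,p}(\R^N)$ and $\varphi_\eps=\min\{\varphi,(a-b)/\eps\}$. Then
\[
\dual{Aa-Ab}{\varphi}\le\liminf_{\eps\searrow0}\,\dual{Aa-Ab}{\varphi_\eps}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=a-b$ and $J=(Da)^{p-1}-(Db)^{p-1}$, so that $J$ has the sign of $Dz$. For (i), test with $z^+$. The integrand $J\,Dz^+$ is nonnegative, and it is positive where $Dz^+\ne0$. Hence $z^+=0$.

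For (ii), let $\psi_\eps=\varphi-\varphi_\eps=(\varphi-z/\eps)^+$. Where $|Dz|>\eps|D\varphi|$ we have $J\,D\psi_\eps\le0$, and elsewhere $|D\psi_\eps|\le2|D\varphi|$. Therefore
\[
\dual{Aa-Ab}{\psi_\eps}\le2\int_{\{0<|Dz|\le\eps|D\varphi|\}}|J|\,|D\varphi|\,d\mu,
\]
which tends to zero by dominated convergence.
\end{proof}

\begin{lemma}\label{L2}
\begin{enumerate}
\item Let $G$ be an open subset of a ball of radius $R$, and let $N/sp<r\le\infty$. If $v\in\W(G)$ and $Av=f\in L^r(G)$ in $G$, then
\[
|v|_\infty^{p-1}\le C(N,p,s,r)\,R^{sp-N/r}\,|f|_r.
\]
\item Every solution of \eqref{P} in a bounded open set is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For $G=B_1$, (i) is \cite[Lemma 2.3]{MPSY}. The general case follows by scaling and by comparing $\pm v$ with the solution in the ball with right-hand side $|f|$.

Part (ii) is the usual Brezis--Kato iteration. Let $V=|\lambda|+|u|^{\ps-p}\in L^{N/sp}(\Omega)$. For $\alpha,k>0$ put $g(t)=t\,(T_k|t|)^{\alpha p}$, $H(t)=\int_0^tg'(\tau)^{1/p}d\tau$ and $z=|u|\,(T_k|u|)^\alpha$. Then $|H(u)|\ge z/(1+\alpha)$, and $|DH(u)|^p\le(Du)^{p-1}Dg(u)$ by Jensen's inequality. Testing with $g(u)$ gives, for every $K>0$,
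\[
\frac{S}{(1+\alpha)^p}\,|z|_\ps^p\le\int_\Omega Vz^p\,dx
\le K\int|u|^{p(1+\alpha)}dx+\Big(\int_{\Omega\cap\{V>K\}}V^{N/sp}dx\Big)^{sp/N}|z|_\ps^p.
\]
Take $K$ large and let $k\to\infty$. We find that $u\in L^{p(1+\alpha)}$ implies $u\in L^{\ps(1+\alpha)}$. So $u\in L^r$ for all $r<\infty$, and (i) applies.
\end{proof}

We use the following case of the weak Harnack inequality of Di Castro, Kuusi and Palatucci \cite[Theorem 1.2]{DKP}.

\begin{lemma}\label{L3}
Let $u\in W^{s,p}(\R^N)$, $u\ge0$ in $\R^N$, and $Au\ge0$ in $B_{4\ell}(z)$. For $0<t<q$,
\[
\int_{B_{\ell/2}(z)}u^t\,dx\le C(N,p,s,t)\,\ell^N\Big(\essinf_{B_\ell(z)}u\Big)^t.
\]
\end{lemma}

In particular, if $\lambda\ge0$, a positive solution of \eqref{P} in a domain $\Omega$ is bounded away from zero on compact subsets of $\Omega$.

\subsection{Ground states}

The next lemma is standard, and its first part follows \cite{BN}.

\begin{lemma}\label{L4}
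Let $\Omega$ be a bounded domain. Then $0\le\lambda_\ast<\lambda_1$. For $\lambda_\ast<\lambda<\lambda_1$, problem \eqref{P} has a positive solution with $I_\lambda(u)<\frac sNS^{N/sp}$. For $\lambda\ge\lambda_1$ it has no positive solution.
\end{lemma}

\begin{proof}
By compactness, $\lambda_1$ is attained at some $\varphi\ge0$. Using $\varphi$ in the definition of $\lambda_\ast$ gives $\lambda_\ast<\lambda_1$.

For $\lambda_\ast<\lambda<\lambda_1$, the number
\[
S_\lambda=\inf\{\norm u^p-\lambda|u|_p^p:\ u\in\W(\Omega),\ |u|_\ps=1\}
\]
lies in $(0,S)$. A nonnegative minimizing sequence is bounded, so a subsequence converges to some $u$ weakly, a.e.\ and in $L^p$. Let $t=|u|_\ps^\ps$. The Brezis--Lieb lemma \cite{BL1}, applied in $L^p(d\mu)$ and in $L^\ps$, gives
\[
S_\lambda\ge S_\lambda\,t^{p/\ps}+S\,(1-t)^{p/\ps}\ge S_\lambda\,t+S\,(1-t).
\]
So $t=1$ and $u$ is a minimizer. A multiple of $u$ solves \eqref{P} and has energy $\frac sNS_\lambda^{N/sp}$.

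Finally, let $u$ be a positive solution with $\lambda\ge0$. We use the discrete Picone inequality $(Da)^{p-1}D(b^p/a^{p-1})\le|Db|^p$, valid for $a>0$ and $b\ge0$ (see \cite{BF}), with $a=u+\eps$ and $b=T_k\varphi$. Testing with $b^p/a^{p-1}$ and letting $\eps\to0$ and $k\to\infty$, we get
\[
\int(\lambda+u^{\ps-p})\,\varphi^p\,dx\le\norm\varphi^p=\lambda_1|\varphi|_p^p.
\]
Hence $\lambda<\lambda_1$.
\end{proof}

\subsection{Truncation estimates}

In this subsection all constants depend only on $N$, $p$ and $s$.

\begin{proposition}\label{P1}
There are $\delta_0\in(0,1)$ and $C>0$ with the following property. Let $\Omega$ be an open set with $\lambda_1(\Omega)\ge1$, let $0<\delta\le\delta_0$, and let $u\in\W(\Omega)$ satisfy
\[
u\ge0,\qquad|u|_\ps=1,\qquad\norm u^p\le S+\delta.
\]
Then there is $l>0$ such that
\begin{equation}\label{P1eq}
\delta\le C\,l^p,\qquad\norm{T_lu}^p\le C\delta,\qquad k^p\,|\{u>k\}|^{p/q}\le C\delta\quad\forall k\ge l.
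\end{equation}
\end{proposition}

\begin{proof}
Let $V(k)=|\{u>k\}|$ and $\Phi(k)=\int u^{\ps-1}\,T_ku\,dx$. The function $\Phi$ is continuous and concave on $[0,\infty)$, with $\Phi(0)=0$ and $\Phi(\infty)=1$. Choose $l>0$ with $\Phi(l)=\delta$, and set
\[
X=\delta/l^p.
\]

\emph{Step 1: level sets.} The increments of $T_ku$ and $(u-k)^+$ have the same sign and add up to those of $u$. Hence $\norm{T_ku}^p+\norm{(u-k)^+}^p\le\norm u^p$. Since $|(u-k)^+|_\ps\le1$, the Sobolev inequality and convexity give
\[
\norm{(u-k)^+}^p\ge S\int(u-T_ku)^\ps dx\ge S\,\big(1-\ps\,\Phi(k)\big).
\]
So $\norm{T_ku}^p\le\delta+C\Phi(k)$, and by the concavity of $\Phi$,
\begin{equation}\label{Tk}
\norm{T_ku}^p\le C\delta\,k/l\qquad\forall k\ge l.
\end{equation}
Now $k^pV(k)\le\norm{T_ku}^p$ because $\lambda_1(\Omega)\ge1$, and $Sk^pV(k)^{p/\ps}\le\norm{T_ku}^p$. Therefore
\begin{equation}\label{Vk}
V(k)\le C\min\{Y,\,Y^{\ps/p}\}\qquad\forall k\ge l,\qquad\text{where }Y=X\,(l/k)^{p-1}.
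\end{equation}
As $\ps/p=q/(p-1)$, this gives $k^pV(k)^{p/q}\le C\delta X^{1/(p-1)}$. Thus \eqref{P1eq} follows once we show that $X\le C$.

We may assume that $X\ge2$. Changing variables from $k$ to $Y$, we deduce from \eqref{Vk} that
\begin{equation}\label{log}
\begin{split}
\int_{\{u>l\}}u^{p-1}dx&=l^{p-1}V(l)+(p-1)\int_l^\infty k^{p-2}\,V(k)\,dk\\
&\le CXl^{p-1}\Big(1+\int_0^X\min\{Y,Y^{\ps/p}\}\,\frac{dY}{Y^2}\Big)\le C\,\frac\delta l\,\log X.
\end{split}
\end{equation}

\emph{Step 2: a competitor in $\R^N$.} Let $v$ be the symmetric decreasing rearrangement of $u$. Rearrangement commutes with $T_l$ and does not increase $\norm\cdot$ (Almgren and Lieb \cite[Theorem 9.2]{AL}). So $\norm v^p\le S+\delta$ and $\norm{T_lv}^p\le C\delta$. By \eqref{Vk}, $\{v>l\}\subset B_R$ with $R=CX^{1/N}$. Rescaling a fixed cut-off function, we obtain $0\le\psi\in C_c^\infty(\R^N)$ with $\psi=1$ on $B_{2R}$ and
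\begin{equation}\label{psi}
l^p\norm\psi^p=C\,l^pR^{N-sp}\le C\delta X^{-sp/N}.
\end{equation}
Let $w=v+(4/S)\,l\psi$. If $\delta_0$ is small, \eqref{Tk} gives
\[
l\int_{\{v>l\}}v^{\ps-1}dx=\Phi(l)-\int_{\{u\le l\}}u^\ps dx\ge\delta-C\delta^{\ps/p}\ge\frac\delta2.
\]
By H\"older's inequality, $|w|_\ps\ge\int v^{\ps-1}w\,dx\ge1+2\delta/S$. Hence $\norm w^p\ge S+2\delta$, and
\begin{equation}\label{cross}
\delta\le\norm w^p-\norm v^p\le C\,l^p\norm\psi^p+C\,l\int\big(|DT_lv|^{p-1}+|D(v-l)^+|^{p-1}\big)|D\psi|\,d\mu.
\end{equation}

\emph{Step 3: the cross terms.} By H\"older's inequality and \eqref{psi},
\[
l\int|DT_lv|^{p-1}|D\psi|\,d\mu\le\norm{T_lv}^{p-1}\,l\,\norm\psi\le C\delta X^{-s/N}.
\]
The product $|D(v-l)^+|^{p-1}|D\psi|$ vanishes unless one variable lies in $B_R$ and the other lies outside $B_{2R}$. So by \eqref{log},
\[
l\int|D(v-l)^+|^{p-1}|D\psi|\,d\mu\le C\,l\,R^{-sp}\int_{\{v>l\}}v^{p-1}dx\le C\delta X^{-sp/N}\log X.
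\]
Dividing \eqref{cross} by $\delta$, we get $1\le C\,(X^{-s/N}+X^{-sp/N}\log X)$. Hence $X\le C$.
\end{proof}

\subsection{Dilation estimates}\label{dil}

In this subsection and the next, $\Omega$ is bounded and star-shaped with respect to $0\in\Omega$, condition \eqref{R} holds, and $u$ is a nontrivial solution of \eqref{P}. If $\lambda>0$, we also assume that $u$ is positive and that $\Omega$ is star-shaped with respect to a ball $B_\rho$. The last assumption implies
\begin{equation}\label{ext}
\xi+t\,(\xi-y)\notin\Omega\qquad\forall\,\xi\in\partial\Omega,\ y\in B_\rho,\ t\ge0,
\end{equation}
since otherwise $\xi$ would lie on a segment joining $y$ to a point of $\Omega$.

For $h>0$ and any function $\varphi$, let
\[
\varphi_h(x)=e^{h(N-sp)/p}\,\varphi(e^hx),\qquad\Omega_h=e^{-h}\,\Omega\subset\Omega.
\]
Then $u_h\in\W(\Omega_h)$,
\begin{equation}\label{scal}
\norm{u_h}=\norm u,\qquad|u_h|_\ps=|u|_\ps,\qquad|u_h|_p^p=e^{-sph}|u|_p^p,
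\end{equation}
and
\[
Au_h=f^h:=\lambda\,e^{sph}\,u_h^{p-1}+u_h^{\ps-1}\quad\text{in }\Omega_h.
\]
Set
\[
\omega(h)=|u-u_h|_2,\qquad M(h)=\dual{Au-Au_h}{u-u_h}\ge0.
\]
Note that $\omega(h)$ is finite by Lemma \ref{L2}.

\begin{proposition}\label{P2}
As $h\searrow0$,
\begin{equation}\label{om}
\omega(h)^2=o(h),
\end{equation}
and there is $C_p>0$, depending only on $p$, such that
\begin{equation}\label{M}
M(h)\le C_p\,s\,\lambda\,h\,|u|_p^p+o(h).
\end{equation}
\end{proposition}

\begin{proof}
Let $0<h\le1$ and $w=u-u_h$. In this proof $c$ and $C$ may depend on $u$, $\lambda$ and $\Omega$, but not on $h$. For $r>1$ and $a,b\in\R$, let
\[
Q_r(a,b)=\frac{|b|^r-|a|^r}r-a^{r-1}(b-a),\qquad E_r(a,b)=(|a|+|b|)^{r-2}(a-b)^2,
\]
with $E_r(0,0)=0$. It is elementary that $Q_r(a,b)$, $E_r(a,b)$ and $(a^{r-1}-b^{r-1})(a-b)$ are comparable, with constants that depend only on $r$.

Testing \eqref{P} with $w$ and using \eqref{scal}, we obtain
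\begin{equation}\label{id}
\int Q_p(Du,Du_h)\,d\mu=\frac\lambda p\,(1-e^{-sph})\,|u|_p^p+\int\big(\lambda\,Q_p(u,u_h)+Q_\ps(u,u_h)\big)\,dx.
\end{equation}
Hence
\begin{equation}\label{M1}
M(h)\le C_p\,\frac\lambda p\,(1-e^{-sph})\,|u|_p^p+C\,P(h),
\end{equation}
where
\[
P(h)=\int_\Omega\big(\lambda^+E_p(u,u_h)+E_\ps(u,u_h)\big)\,dx.
\]

\emph{Step 1.} We claim that for each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{Ph}
P(h)\le\eps\,M(h)+C_\eps\,\omega(h)^2.
\end{equation}
For $p\ge2$ this follows from the boundedness of $u$. Let $p<2$. On the set $\{|u|+|u_h|\ge\delta\}$ the integrand of $P(h)$ is at most $C_\delta w^2$. It remains to consider $Z=\Omega\cap\{|u|+|u_h|<\delta\}$ for small $\delta$. Keeping in $M(h)$ only the pairs with $x\in\Omega$ and $y\notin\Omega$, we get
\begin{equation}\label{kappa}
M(h)\ge c\int_\Omega E_p(u,u_h)\,\kappa\,dx,\qquad\kappa(x)=\int_{\R^N\setminus\Omega}\frac{dy}{|x-y|^{N+sp}}\ge c.
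\end{equation}
On $Z$ we have $E_\ps\le\delta^{\ps-p}E_p$, so $\int_ZE_\ps\,dx\le C\delta^{\ps-p}M(h)$. This proves \eqref{Ph} if $\lambda\le0$.

Let $\lambda>0$. Applying \eqref{ext} with $\xi$ a boundary point nearest to $x$ and $t=d(x)$, we see that $\kappa\ge c\,d^{-sp}$. Given $\eta>0$, the solution $u$ is bounded away from zero on $\{d\ge\eta\}$. So for small $\delta$ we have $d<\eta$ a.e.\ on $Z$, and $\int_ZE_p\,dx\le C\eta^{sp}M(h)$. This proves \eqref{Ph}.

Combining \eqref{M1} and \eqref{Ph} gives
\begin{equation}\label{M2}
M(h)\le C\,\big(h+\omega(h)^2\big).
\end{equation}

\emph{Step 2.} Let $r=\max\{p,2\}$. We have $E_p(Du,Du_h)\ge c\,|Dw|^r$, where the boundedness of $u$ is used if $p<2$. Since $\kappa\ge c$,
\begin{equation}\label{coer}
|w|_r^r\le C\int|Dw|^r\,d\mu\le C\,M(h).
\end{equation}
If $x\in\Omega$ and $y\in B_h(x)$, then $|x-y|$ and $|e^hx-y|$ are at most $Ch$. Averaging the triangle inequality over such $y$ gives
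\[
|w(e^hx)-w(x)|^r\le C\,h^{sp}\int\Big(\frac{|w(e^hx)-w(y)|^r}{|e^hx-y|^{N+sp}}+\frac{|w(x)-w(y)|^r}{|x-y|^{N+sp}}\Big)\,dy.
\]
Integrate over $\Omega$. The factor $e^{h(N-sp)/p}$ in $w_h$ produces an additional term $Ch^r|w|_r^r$, and $r>sp$. So \eqref{coer} and \eqref{M2} yield
\begin{equation}\label{second}
|w_h-w|_2\le C\,|w_h-w|_r\le C\,h^{sp/r}\big(h+\omega(h)^2\big)^{1/r}.
\end{equation}

\emph{Step 3.} Since $u-u_{2h}=2w+(w_h-w)$, we have $2\omega(h)\le\omega(2h)+|w_h-w|_2$. Let $\zeta(h)=h^{-1/2}\omega(h)$. By \eqref{second} and $r\ge2$,
\[
2\,\zeta(h)\le\sqrt2\,\zeta(2h)+C\,h^\gamma\big(1+\zeta(h)\big),\qquad\gamma=\frac{1+sp}r-\frac12.
\]
Here $\gamma>0$: this is clear for $p\le2$, and it is \eqref{R} for $p>2$. Hence there is $h_0>0$ such that
\[
\zeta(h)\le\tfrac34\,\zeta(2h)+C\,h^\gamma\qquad\forall h\le h_0.
\]
As $\zeta$ is bounded on $[h_0,2h_0]$, it is bounded on $(0,h_0]$, and then $\limsup_{h\to0}\zeta(h)=0$. This is \eqref{om}.

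Now \eqref{M2} gives $M(h)=O(h)$, so \eqref{Ph} gives $P(h)=o(h)$. Then \eqref{M} follows from \eqref{M1}.
\end{proof}

\begin{remark}\label{BV}
Condition \eqref{R} is used only to obtain \eqref{om} when $p>2$. Suppose instead that $p>2$ and $u\in BV(\R^N)$. Then $|w|_1=O(h)$, so $\omega(h)^2=O(h)$. By \eqref{M2}, \eqref{coer} and the Sobolev inequality, $|w|_\ps^\ps=o(h)$. Interpolating between $L^1$ and $L^\ps$ gives \eqref{om}. So the nonexistence statements in Theorems \ref{T1} and \ref{T2} hold for all $s$ and $p$ within the class $BV$. This class contains the radially monotone solutions in a ball.
\end{remark}

\subsection{Boundary estimates}

We keep the assumptions of Section \ref{dil}, and suppose in addition that $\lambda\ge0$ and that $u$ is positive. Define the linear functional
\[
\nu_h(\varphi)=\int f^h\varphi\,dx-\dual{Au_h}\varphi,\qquad\varphi\in\W(\Omega).
\]
It vanishes on $\W(\Omega_h)$.

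\begin{lemma}\label{L5}
We have $\nu_h(\varphi)\ge0$ whenever $\varphi\ge0$, and
\begin{equation}\label{upper}
\limsup_{h\searrow0}\frac{\nu_h(u)}h\le C_p\,s\,\lambda\,|u|_p^p.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{L1}(ii) with $a=u_h$ and $b=0$. Then $\varphi_\eps\in\W(\Omega_h)$, so
\[
\dual{Au_h}\varphi\le\liminf_{\eps\searrow0}\int f^h\varphi_\eps\,dx\le\int f^h\varphi\,dx.
\]
Next let $w=u-u_h$ and $f=\lambda u^{p-1}+u^{\ps-1}$. Since $\nu_h(u_h)=0$ and the nonlinearity is increasing,
\[
\nu_h(u)=\nu_h(w)=M(h)-\int(f-f^h)\,w\,dx\le M(h)+\lambda\,(e^{sph}-1)\int u_h^{p-1}w\,dx.
\]
The last term is $O(h\,\omega(h))$, so \eqref{upper} follows from Proposition \ref{P2}.
\end{proof}

The next proposition takes the place of Hopf's lemma. The device in its first step, adding a bump outside the domain of a barrier, is known; see Iannizzotto et al.\ \cite{IMS} and Del Pezzo and Quaas \cite{DQ}.

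\begin{proposition}\label{P3}
Let $\overline{B_\ell(z)}\subset\Omega$, let $\cone$ be an open cone with vertex $0$ contained in a half-space $\{x\cdot e>0\}$ with $|e|=1$, and let $G=\Omega\cap(z+\cone)$. Assume that for some $L\ge1$ and $a>0$:
\begin{enumerate}
\item $G\subset B_{L\ell}(z)$, and $G$ contains a ball of radius $\ell/L$;
\item $x+ah\,(x-z)\in\Omega$ for all small $h>0$ and all $x\in G\cap\Omega_h$.
\end{enumerate}
Then there is $v\in\W(G)$ with $0\le v\le u$ such that
\[
\liminf_{h\searrow0}\frac{\nu_h(v)}h\ge c\,a\,\ell^{N-sp}\,m^p,\qquad m=\essinf_{B_\ell(z)}u>0,
\]
where $c=c(N,p,s,L)>0$.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $N$, $p$, $s$ and $L$. Let $g$ be the constant $\theta\,m^{p-1}\ell^{-sp}$, where $\theta>0$ will be chosen small. Let $\widetilde G=G\cap\Omega_h$, and let $v\in\W(G)$ and $\widetilde v\in\W(\widetilde G)$ be the solutions, obtained by minimization, of
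\[
Av=g\quad\text{in }G,\qquad A\widetilde v=g\quad\text{in }\widetilde G.
\]
Both are nonnegative. By Lemma \ref{L2}(i), both are at most $m/4$ if $\theta$ is small.

\emph{Step 1: comparison.} Let $z'=z-\ell e/2$. Take $\chi\in C_c^\infty(B_{\ell/3}(z'))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{\ell/4}(z')$. Then $\chi=0$ on $G$ and $m\chi\le u$. For small $h$ we also have $m\chi\le u_h$. For $0\le\varphi\in\W(G)$,
\begin{align*}
\dual{A(2v+m\chi)-A(2v)}\varphi
&=2\int_G\int_{\R^N\setminus G}\frac{(2v(x)-m\chi(y))^{p-1}-(2v(x))^{p-1}}{|x-y|^{N+sp}}\,\varphi(x)\,dy\,dx\\
&\le-c\,m^{p-1}\ell^{-sp}\int\varphi\,dx.
\end{align*}
Indeed, the numerator is nonpositive, and it is at most $-(m/2)^{p-1}$ for $y\in B_{\ell/4}(z')$. So we can fix $\theta$ such that $A(2v+m\chi)\le0\le Au$ in $G$. The same computation gives $A(2\widetilde v+m\chi)\le0\le Au_h$ in $\widetilde G$. By Lemma \ref{L1}(i),
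\begin{equation}\label{bar}
2v\le u,\qquad2\widetilde v\le u_h.
\end{equation}

\emph{Step 2: reduction to the cone.} Apply Lemma \ref{L1}(ii) to the pair $u_h\ge\widetilde v$ and to $\varphi=v$. The functions $\varphi_\eps=\min\{v,(u_h-\widetilde v)/\eps\}$ belong to $\W(\widetilde G)$, so they are admissible in both equations. By \eqref{bar}, $u_h-\widetilde v>0$ a.e.\ in $\Omega_h$, so $\varphi_\eps$ increases to $v$ in $\Omega_h$. Therefore
\[
\dual{Au_h-A\widetilde v}{v}\le\int_{\Omega_h}(f^h-g)\,v\,dx.
\]
Since $f^h=0$ outside $\Omega_h$ and $g\int v\,dx=\norm v^p$, this gives
\begin{equation}\label{red}
\nu_h(v)\ge\norm v^p-\norm{\widetilde v}^{p-1}\norm v-g\int_{\Omega\setminus\Omega_h}v\,dx.
\end{equation}
The set $\Omega\setminus\Omega_h$ has measure $O(h)$, and on it $v\le u=u-u_h$. So the last integral is $O(h^{1/2}\omega(h))$, which is $o(h)$ by \eqref{om}.

\emph{Step 3: scaling.} For all $\varphi\in\W(G)$,
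\begin{equation}\label{dualn}
g\int\varphi\,dx=\dual{Av}\varphi\le\norm v^{p-1}\norm\varphi.
\end{equation}
Let $\tau=1+ah$ and $b=N-(N-sp)/p>0$. The dilation of ratio $\tau$ about $z$ preserves $z+\cone$, so by (ii) it maps $\widetilde G$ into $G$. Thus $\varphi(x)=\widetilde v(z+(x-z)/\tau)$ belongs to $\W(G)$, and
\[
g\int\varphi\,dx=\tau^N\norm{\widetilde v}^p,\qquad\norm\varphi=\tau^{(N-sp)/p}\norm{\widetilde v}.
\]
By \eqref{dualn}, $\norm{\widetilde v}^{p-1}\le\tau^{-b}\norm v^{p-1}$. Inserting this in \eqref{red}, we get
\[
\liminf_{h\searrow0}\frac{\nu_h(v)}h\ge a\,b\,\norm v^p.
\]
Finally, use \eqref{dualn} with a standard bump function supported in the ball given by (i). This yields $\norm v^{p-1}\ge c\,g\,\ell^b$, that is, $\norm v^p\ge c\,m^p\ell^{N-sp}$.
\end{proof}

\section{Proofs of the main results}

We first prove Theorem \ref{T3} and Corollary \ref{C}. Theorems \ref{T1} and \ref{T2} are then proved together, in three cases.

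\subsection{The remainder inequalities}

For (i) and (ii) of Theorem \ref{T3} we may assume that $u\ge0$ and $|u|_\ps=1$. Both inequalities are invariant under dilations. In (i) there is nothing to prove if $\lambda_1(\Omega)=0$, so we may take $\lambda_1(\Omega)=1$. In (ii) we take $|\Omega|=S^{N/sp}$, and then $\lambda_1(\Omega)\ge1$ by the H\"older and Sobolev inequalities. In that case, since $q<\ps$, we also have
\begin{equation}\label{easy}
|\varphi|_{q,\infty}\le C\,|\varphi|_\ps\le C\,\norm\varphi\qquad\forall\varphi\in\W(\Omega).
\end{equation}

Let $\delta>\norm u^p-S$ be arbitrary. We must show that $|u|_p^p\le C\delta$ in (i), and that $|u|_{q,\infty}^p\le C\delta$ in (ii). If $\delta>\delta_0$, then $\norm u^p\le C\delta$ and both bounds are immediate. Otherwise, let $l$ be given by Proposition \ref{P1}.

In (i) we have $q>p$, and \eqref{P1eq} gives
\[
|u|_p^p=|T_lu|_p^p+p\int_l^\infty k^{p-1}\,|\{u>k\}|\,dk\le C\delta+C\,\delta^{q/p}\,l^{p-q}\le C\delta.
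\]
In (ii), the levels $k\ge l$ are covered by \eqref{P1eq}. For $k<l$, \eqref{easy} and \eqref{P1eq} give
\[
k^p\,|\{u>k\}|^{p/q}\le|T_lu|_{q,\infty}^p\le C\delta.
\]

For (iii), assume that $0\in\Omega$. We use the truncated extremals of \cite[Lemmas 2.2 and 2.7]{MPSY}, whose estimates rest on the decay rates in \cite{BMS}. For some $\varrho>0$ and all small $\eps>0$, these are nonnegative functions $U^\eps$, supported in a fixed ball in $\Omega$, with
\[
\norm{U^\eps}^p\le S^{N/sp}+C\eps^{N/q},\qquad|U^\eps|_\ps^\ps\ge S^{N/sp}-C\eps^{N/(p-1)},
\]
and $U^\eps(x)\ge c\,\eps^{N/(pq)}|x|^{-N/q}$ for $\eps\le|x|\le\varrho$. Since $q>p-1$, we have $\norm{U^\eps}^p-S|U^\eps|_\ps^p\le C\eps^{N/q}$. On the other hand, for $r\ge q$,
\[
|U^\eps|_r^p\ge c\,|U^\eps|_q^p\ge c\,\eps^{N/q}\,|\log\eps|^{p/q}.
\]
This proves (iii). If $N\ge sp^2$ we may take $r=p$, which gives $\lambda_\ast=0$. Theorem \ref{T3} is proved.

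If $\lambda\le\lambda_\ast$ and $u$ is a nontrivial solution of \eqref{P}, then $|u|_\ps^\ps=\norm u^p-\lambda|u|_p^p\ge S|u|_\ps^p$. Hence $I_\lambda(u)=\frac sN|u|_\ps^\ps\ge\frac sNS^{N/sp}$. Together with Lemma \ref{L4} and Theorem \ref{T3}, this proves Corollary \ref{C}. \qed

\subsection{Case 1: \texorpdfstring{$\lambda\le0$}{nonpositive lambda}}

Let $\Omega$ be bounded and star-shaped with respect to $0\in\Omega$. If $\lambda<0$ and $u$ is a nontrivial solution, then \eqref{M} gives $M(h)<0$ for small $h$, which is impossible.

Let $\lambda=0$, and suppose that $u$ is a positive solution. Apply Proposition \ref{P3} with $z=0$, $\cone=\{x_1>0\}$, $a=1$, $\ell$ small and $L$ large. Hypothesis (ii) holds because $1+h\le e^h$. Since $v\le u$ and $\nu_h$ is a positive functional,
\[
\liminf_{h\searrow0}\frac{\nu_h(u)}h\ge\liminf_{h\searrow0}\frac{\nu_h(v)}h>0.
\]
This contradicts \eqref{upper}, and Theorem \ref{T2} is proved. \qed

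\subsection{Case 2: \texorpdfstring{$\lambda>0$ and $N\ge sp^2$}{noncritical dimensions}}

Here $\lambda_\ast=0$ by Theorem \ref{T3}. So by Lemma \ref{L4}, a positive solution exists if and only if $\lambda<\lambda_1$. Together with Case 1, this proves Theorem \ref{T1}(i). \qed

\subsection{Case 3: \texorpdfstring{$\lambda>0$ and $sp<N<sp^2$}{critical dimensions}}

By Theorem \ref{T3}, Lemma \ref{L4} and Case 1, we have $0<\lambda_\ast<\lambda_1$ and $(\lambda_\ast,\lambda_1)\subset\Lambda\subset(0,\lambda_1)$. After a dilation, $R=1$. From now on constants depend only on $N$, $p$, $s$ and $\rho$. Since $\lambda_1(\Omega)\le\lambda_1(B_\rho)$, it remains to show that $\lambda\ge c$ whenever \eqref{P} has a positive solution $u$. By \eqref{upper}, this follows from
\begin{equation}\label{lower}
F:=\liminf_{h\searrow0}\frac{\nu_h(u)}h\ge c\,|u|_p^p.
\end{equation}

To prove \eqref{lower}, we attach a cone to each $z\in\Omega$. Write $z=(1-r)\,\xi$ with $\xi\in\partial\Omega$ and $0<r\le1$. For $\xi'\in\Omega$, the ball $(1-r)\xi'+rB_\rho$ lies in $\Omega$. Letting $\xi'\to\xi$ gives $B_{\rho r}(z)\subset\Omega$. Hence
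\begin{equation}\label{dr}
\rho\,r\le d(z)\le r.
\end{equation}
Set
\[
\ell=\frac{\rho\,r}4,\qquad\cone=\{t\,(\xi-y):t>0,\ y\in B_{\rho/4}\},\qquad G=\Omega\cap(z+\cone).
\]
Since $|\xi|\ge\rho$, the cone $\cone$ lies in $\{x\cdot\xi>0\}$. We check the hypotheses of Proposition \ref{P3}.

If $t\ge2r$ and $y\in B_{\rho/4}$, then by \eqref{ext},
\[
z+t\,(\xi-y)=\xi+(t-r)\Big(\xi-\frac t{t-r}\,y\Big)\notin\Omega.
\]
As $|\xi-y|<2$, it follows that $G\subset B_{4r}(z)$. The ball $z+\frac{\rho r}2(\xi-B_{\rho/4})$ has radius $\rho\ell/2$ and lies in $B_{\rho r}(z)\cap(z+\cone)\subset G$. So (i) holds with $L=16/\rho$.

If $x\in G\cap\Omega_h$, then $e^hx\in\Omega$, so $x+(1-e^{-h})B_\rho\subset\Omega$. With $a=\rho/(8r)$ and $0<h\le1$,
\[
ah\,|x-z|\le\rho h/2<(1-e^{-h})\,\rho.
\]
So (ii) holds as well.

Proposition \ref{P3} now gives a function $v_z$, vanishing outside $B_{4r}(z)$, with $0\le v_z\le u$. Since $N<sp^2$, we may use Lemma \ref{L3} with $t=p$. Together with \eqref{dr}, this yields
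\begin{equation}\label{loc}
\liminf_{h\searrow0}\frac{\nu_h(v_z)}h\ge c\,r^{N-sp-1}\Big(\essinf_{B_\ell(z)}u\Big)^p\ge\frac c{d(z)^{1+sp}}\int_{B_{\rho d(z)/8}(z)}u^p\,dx.
\end{equation}

For $j\ge0$, let $\Sigma_j=\{2^{-j-1}<d\le2^{-j}\}$. These sets cover $\Omega$. Let $Z_j$ be a maximal subset of $\Sigma_j$ whose points are at mutual distance at least $2^{-j}\rho/16$. It is finite, and the balls $B_{\rho d(z)/8}(z)$ with $z\in Z_j$ cover $\Sigma_j$. By \eqref{dr}, each $v_z$ with $z\in Z_j$ vanishes outside the ball of radius $2^{2-j}/\rho$ about $z$. So at most $n=n(N,\rho)$ of these functions are nonzero at any point, and
\[
\sum_{z\in Z_j}v_z\le n\,u.
\]
Since $\nu_h$ is linear and positive, \eqref{loc} gives
\[
n\,F\ge\sum_{z\in Z_j}\liminf_{h\searrow0}\frac{\nu_h(v_z)}h\ge c\,2^{j(1+sp)}\int_{\Sigma_j}u^p\,dx.
\]
Multiplying by $2^{-j(1+sp)}$ and summing over $j$ gives \eqref{lower}. This completes the proof of Theorem \ref{T1}. \qed

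\begin{thebibliography}{99}

\bibitem{AL} F.~J. Almgren and E.~H. Lieb, \emph{Symmetric decreasing rearrangement is sometimes continuous}, J. Amer. Math. Soc. \textbf{2} (1989), 683--773.

\bibitem{BLN} J.~P. Borthagaray, W. Li and R.~H. Nochetto, \emph{Quasi-linear fractional-order operators in Lipschitz domains}, SIAM J. Math. Anal. \textbf{56} (2024).

\bibitem{BF} L. Brasco and G. Franzina, \emph{Convexity properties of Dirichlet integrals and Picone-type inequalities}, Kodai Math. J. \textbf{37} (2014), 769--799.

\bibitem{BMS} L. Brasco, S. Mosconi and M. Squassina, \emph{Optimal decay of extremals for the fractional Sobolev inequality}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art. 23.

\bibitem{BL1} H. Brezis and E.~H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

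\bibitem{BL2} H. Brezis and E.~H. Lieb, \emph{Sobolev inequalities with remainder terms}, J. Funct. Anal. \textbf{62} (1985), 73--86.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{CFW} S. Chen, R.~L. Frank and T. Weth, \emph{Remainder terms in the fractional Sobolev inequality}, Indiana Univ. Math. J. \textbf{62} (2013), 1381--1397.

\bibitem{DQ} L.~M. Del Pezzo and A. Quaas, \emph{A Hopf's lemma and a strong minimum principle for the fractional $p$-Laplacian}, J. Differential Equations \textbf{263} (2017), 765--778.

\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, \emph{Nonlocal Harnack inequalities}, J. Funct. Anal. \textbf{267} (2014), 1807--1836.

\bibitem{E} H. Egnell, \emph{Existence and nonexistence results for $m$-Laplace equations involving critical Sobolev exponents}, Arch. Rational Mech. Anal. \textbf{104} (1988), 57--77.

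\bibitem{EPT} H. Egnell, F. Pacella and M. Tricarico, \emph{Some remarks on Sobolev inequalities}, Nonlinear Anal. \textbf{13} (1989), 671--681.

\bibitem{FW} M.~M. Fall and T. Weth, \emph{Nonexistence results for a class of fractional elliptic boundary value problems}, J. Funct. Anal. \textbf{263} (2012), 2205--2227.

\bibitem{GG} F. Gazzola and H.-Ch. Grunau, \emph{Critical dimensions and higher order Sobolev inequalities with remainder terms}, NoDEA Nonlinear Differential Equations Appl. \textbf{8} (2001), 35--44.

\bibitem{GV} M. Guedda and L. V\'eron, \emph{Quasilinear elliptic equations involving critical Sobolev exponents}, Nonlinear Anal. \textbf{13} (1989), 879--902.

\bibitem{IMS} A. Iannizzotto, S. Mosconi and M. Squassina, \emph{Global H\"older regularity for the fractional $p$-Laplacian}, Rev. Mat. Iberoam. \textbf{32} (2016), 1353--1392.

\bibitem{J} E. Jannelli, \emph{The role played by space dimension in elliptic critical problems}, J. Differential Equations \textbf{156} (1999), 407--426.

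\bibitem{MPSY} S. Mosconi, K. Perera, M. Squassina and Y. Yang, \emph{The Brezis--Nirenberg problem for the fractional $p$-Laplacian}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art. 105. Lemma numbers refer to arXiv:1508.00700.

\bibitem{O} A. Ortega, \emph{Boundary concentration and Pohozaev identity for the fractional $p$-Laplacian}, preprint (2026), arXiv:2611.27394.

\bibitem{PSY} K. Perera, M. Squassina and Y. Yang, \emph{Bifurcation and multiplicity results for critical fractional $p$-Laplacian problems}, Math. Nachr. \textbf{289} (2016), 332--342.

\bibitem{PS} P. Pucci and J. Serrin, \emph{Critical exponents and critical dimensions for polyharmonic operators}, J. Math. Pures Appl. \textbf{69} (1990), 55--83.

\bibitem{RS1} X. Ros-Oton and J. Serra, \emph{The Pohozaev identity for the fractional Laplacian}, Arch. Ration. Mech. Anal. \textbf{213} (2014), 587--628.

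\bibitem{RS2} X. Ros-Oton and J. Serra, \emph{Nonexistence results for nonlocal equations with critical and supercritical nonlinearities}, Comm. Partial Differential Equations \textbf{40} (2015), 115--133.

\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem{SV1} R. Servadei and E. Valdinoci, \emph{A Brezis--Nirenberg result for non-local critical equations in low dimension}, Commun. Pure Appl. Anal. \textbf{12} (2013), 2445--2464.

\bibitem{SV2} R. Servadei and E. Valdinoci, \emph{The Brezis--Nirenberg result for the fractional Laplacian}, Trans. Amer. Math. Soc. \textbf{367} (2015), 67--102.

\bibitem{WW} Z.-Q. Wang and M. Willem, \emph{Caffarelli--Kohn--Nirenberg inequalities with remainder terms}, J. Funct. Anal. \textbf{203} (2003), 550--568.

\end{thebibliography}

\end{document}
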